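\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\RM}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The $\pi$-Poisson Summation Formula on $\GL_1$]
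{A Short Proof of the $\pi$-Poisson Summation Formula on $\GL_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an irreducible cuspidal automorphic representation $\pi$ of $\GL_n$ over a number field,
D. Jiang and Z. Luo (\cite{JL23}) attached a Schwartz space, a Fourier operator and a Poisson
summation formula on $\GL_1$. We prove their formula (Theorem \ref{thm:main}) by integrating the
classical Poisson formula against a single cusp form over $\SL_n$. The only other inputs are
reduction theory and the rapid decay of cusp forms. No zeta integral, Mellin transform or
functional equation is used, and the existence of the Fourier operator is obtained as a corollary
(Proposition \ref{prp:FO}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

Fix a number field $k$, with adele ring $\BA$, and a non-trivial character $\psi$ of $k\bs\BA$.
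J. Tate (\cite{T50}) derived the functional equation of Hecke $L$-functions from Poisson summation
on $\BA$, and R. Godement and H. Jacquet (\cite{GJ72}) derived that of the standard $L$-functions
of $\GL_n$ from Poisson summation on the matrix algebra $\RM_n(\BA)$. A. Braverman and D. Kazhdan
(\cite{BK00}) predicted similar summation formulae for general automorphic $L$-functions.

In \cite{JL23}, D. Jiang and Z. Luo proposed to place all such formulae on $\GL_1$. For a cuspidal
representation $\pi$ of $\GL_n(\BA)$, with contragredient $\wt\pi$, they constructed a space
$\CS_\pi(\BA^\times)$ of functions on the ideles and an operator
$\CF_{\pi,\psi}\colon\CS_\pi(\BA^\times)\to\CS_{\wt\pi}(\BA^\times)$. We recall both in Section
\ref{ssec-SF}. Their main result, \cite[Theorem 4.7]{JL23}, is the following.

\begin{thm}[$\pi$-Poisson Summation Formula]\label{thm:main}
Let $n\geq 2$, let $\pi$ be an irreducible cuspidal automorphic representation of $\GL_n(\BA)$,
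and let $\phi\in\CS_\pi(\BA^\times)$. Then the series
$\Theta(x,\phi):=\sum_{\alpha\in k^\times}\phi(\alpha x)$ converges absolutely and locally
uniformly in $x\in\BA^\times$, and
\begin{equation}\label{PSF}
\Theta(x,\phi)=\Theta(x^{-1},\CF_{\pi,\psi}(\phi)).
\end{equation}
\end{thm}

The condition $n\geq2$ is not written in \cite{JL23}, but it is necessary. For $n=1$ our argument
gives the correct formula \eqref{n=1}, which contains Tate's two boundary terms.

The proof in \cite{JL23} starts from a matrix coefficient of $\pi$, and works with a double
integral of a theta kernel against two cusp forms. For the growth of the kernel it quotes
\cite[Lemma 11.7]{GJ72}, and for the vanishing of the boundary terms it refers to the proof of
\cite[Lemma 12.13]{GJ72}. The construction of $\CF_{\pi,\psi}$ and the reduction to $x=1$ rest on
Igusa's theory of Mellin transforms and on the local functional equations at all places. Two other
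routes are available. One is Mellin inversion of the global functional equation of \cite{GJ72}, as
remarked in \cite{JL23}. The other passes through the Voronoi formula (\cite{IT13}), whose local
transforms are identified with those of Jiang and Luo in \cite{JLi23} and \cite{SW26}. Each of
these presupposes a full theory of zeta integrals.

The proof given here uses none of those results. It is organized around three observations.
\begin{enumerate}
\item A Schwartz function on $\RM_n(\BA)$ is integrable over
$H_x=\{g\in\GL_n(\BA)\mid\det g\in k^\times x\}$. Hence $\Theta(x,\phi)$ converges simply because
unitary matrix coefficients are bounded, and \eqref{PSF} says that a certain finite measure on
$H_x$ annihilates them.
\item It is enough to show that this measure annihilates the left translates of a cusp form.
That takes one integration over $\SL_n(k)\bs\SL_n(\BA)$, in which all non-zero singular matrices
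are treated alike. The remaining contribution, from the zero matrix, is both cuspidal and
$\SL_n(\BA)$-invariant, and so is zero.
\item The summation formula forces $\CF_{\pi,\psi}$ to be well defined, so that no local theory is
needed even to state it.
\end{enumerate}

The underlying mechanism, Poisson summation on $\RM_n$ with the singular matrices removed by
cuspidality, is due to Godement and Jacquet and is shared with \cite{JL23}. Integrals of the matrix
theta series against a single automorphic form occur in the work of T. Watanabe (\cite{Wt96}) and,
for test functions without singular terms, in that of A. Deitmar (\cite{D01}). Integrating a theta
series orbit by orbit is the classical method of Siegel and Weil (\cite{W65}). Our contribution is
the arrangement (1)--(3), which turns these ideas into a short and complete proof.

Section \ref{sec-SF} contains the definitions and the standard facts that we quote. Convergence is
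proved in Section \ref{sec-AC}, and the identity \eqref{PSF} in Section \ref{sec-PSF}.
Section \ref{sec-C}, on which the earlier sections do not depend, proves (3) and extends the
convergence to non-cuspidal representations.

\section{$\pi$-Schwartz Functions and Cusp Forms}\label{sec-SF}

\subsection{Measures}\label{ssec-M}
Put $G=\GL_n$, $S=\SL_n(\BA)$ and $\Gamma=\SL_n(k)$. Let $G(\BA)^1$ be the kernel of $|\det|$, and
put $[G]=G(k)\bs G(\BA)^1$. The group $S$ is unimodular. Fix a Haar measure
$\ud s=\prod_\nu\ud s_\nu$ on it, with $\SL_n(\Fo_\nu)$ of volume $1$ for almost all places $\nu$.
Conjugation by $G(k_\nu)$ scales $\ud s_\nu$ by a positive character. This character is trivial on
the center and on $\SL_n(k_\nu)$, hence on $n$-th powers, and hence it is trivial.

For $x\in\BA^\times$, translating $\ud s$ gives a measure $\ud_xg$ on the fiber $\{\det g=x\}$.
By what was just said, left translations, right translations and inversion respect this family of
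measures. We give
\[
H_x:=\{g\in G(\BA)\mid \det g\in k^\times x\}
\]
the measure $\ud g=\sum_{\alpha\in k^\times}\ud_{\alpha x}g$. Since $G(k)$ is the disjoint union of
the cosets $\diag(\alpha,1,\dots,1)\Gamma$, we have
\begin{equation}\label{unfold}
\int_{H_{\det b}}F(g)\ud g=\int_{\Gamma\bs S}\ \sum_{\gamma\in G(k)}F(\gamma sb)\ud s
\end{equation}
for $b\in G(\BA)$ and for any measurable $F$ that is non-negative or integrable.

\subsection{$\pi$-Schwartz space and Fourier operator}\label{ssec-SF}
For a Schwartz--Bruhat function $f\in\CS(\RM_n(\BA))$, let
$\wh f(Y)=\int f(X)\psi(\tr XY)\ud X$, with the self-dual measure. The classical Poisson formula is
\begin{equation}\label{classical}
\sum_{\gamma\in\RM_n(k)}f(\gamma)=\sum_{\gamma\in\RM_n(k)}\wh f(\gamma).
\end{equation}
For a continuous function $c$ on $G(\BA)$, put $c^\vee(g)=c(g^{-1})$ and
\begin{equation}\label{fiber}
\phi_{f,c}(x):=|x|^{\frac n2}\int_{\det g=x}f(g)c(g)\ud_xg.
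\end{equation}

Let $\pi=\otimes_\nu\pi_\nu$ be an irreducible admissible representation of $G(\BA)$, of
Casselman--Wallach type at the Archimedean places. By a \emph{$\pi$-pair} we mean a pair $(f,c)$,
where $f=\otimes_\nu f_\nu\in\CS(\RM_n(\BA))$ and $c=\prod_\nu c_\nu$ is a product of smooth matrix
coefficients of the $\pi_\nu$. For almost all $\nu$ we require that
$f_\nu=\mathbf 1_{\RM_n(\Fo_\nu)}$ and that $c_\nu$ is the zonal spherical function. The space
$\CS_\pi(\BA^\times)$ is spanned by the functions $\phi_{f,c}$ attached to $\pi$-pairs, and
\begin{equation}\label{FO}
\CF_{\pi,\psi}(\phi_{f,c}):=\phi_{\wh f,c^\vee}.
\end{equation}

In \cite{JL23} the same formulae are written place by place, and restricted tensor products are
taken. The result is the same. Indeed, for fixed $x$ and almost all $\nu$, the function
$f_\nu c_\nu$ on the fiber over $x_\nu$ is the characteristic function of a coset of
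$\SL_n(\Fo_\nu)$, so that $\phi_{f,c}(x)=\prod_\nu\phi_{f_\nu,c_\nu}(x_\nu)$ by Fubini's theorem.
The absolute convergence of \eqref{fiber} is part of what we prove below.

We shall show, for $\pi$ cuspidal and for every $\pi$-pair, that
\begin{equation}\label{PSF-pair}
\Theta(x,\phi_{f,c})=\Theta(x^{-1},\phi_{\wh f,c^\vee}).
\end{equation}
This gives \eqref{PSF} by linearity. We do not assume that \eqref{FO} is independent of the pair.

\subsection{Reduction theory and rapid decay}\label{ssec-RT}
Put $k_\infty=k\otimes_\BQ\BR$. Let $T\subset G(k_\infty)$ be the set of matrices
$t=\diag(t_1,\dots,t_n)$ with entries in $\BR\subset k_\infty$ such that
$t_1\geq\dots\geq t_n>0$ and $t_1\cdots t_n=1$. Note that
\begin{equation}\label{size}
t_1\geq1\quad\text{and}\quad t_j^{\pm1}\geq t_1^{-n}\quad\text{for all }j.
\end{equation}

Let $\CB$ be the space of bounded continuous functions $\beta$ on $G(k)\bs G(\BA)$ that are
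cuspidal and rapidly decreasing, in the following sense. First,
\begin{equation}\label{cusp}
\int_{U(k)\bs U(\BA)}\beta(ug)\ud u=0
\end{equation}
for all $g\in G(\BA)$, whenever $U$ is the unipotent radical of a proper parabolic $k$-subgroup.
(The compact quotient $U(k)\bs U(\BA)$ is given volume $1$.) Second, for every $N$ and every
compact $\Omega\subset G(\BA)$,
\begin{equation}\label{decay}
|\beta(t\omega)|\ll t_1^{-N}\qquad(t\in T,\ \omega\in\Omega).
\end{equation}
The space $\CB$ is stable under right translations. Apart from \eqref{classical}, the proof of
Theorem \ref{thm:main} quotes only the following standard facts. See \cite{Bo63} and
\cite[I.2.1]{MW95} for the first, and \cite[Section 4]{BJ79} and \cite[I.2.12, I.2.18]{MW95} for
the second.

\begin{thm}\label{thm:std}
\leavevmode
\begin{enumerate}
\item There is a compact set $\Omega_0\subset G(\BA)$ with $G(\BA)^1\subset G(k)T\Omega_0$.
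The quotients $\Gamma\bs S$ and $[G]$ have finite volume.
\item In the Hilbert space of an irreducible unitary cuspidal automorphic representation of
$G(\BA)$, the vectors that are finite under a maximal compact subgroup are dense and belong to
$\CB$.
\end{enumerate}
\end{thm}

\section{Absolute Convergence of Theta Functions}\label{sec-AC}

Fix a norm on the real vector space $k_\infty$. For $X\in\RM_n(\BA)$, let $\|X\|$ be the largest
norm of an entry of its Archimedean component. Call a continuous function $\Phi$ on $\RM_n(\BA)$
\emph{rapidly decreasing} if it vanishes unless the finite component of $X$ lies in a fixed compact
set, and $|\Phi(X)|\ll_m(1+\|X\|)^{-m}$ for every $m$. Schwartz--Bruhat functions are rapidly
decreasing.

To treat both sides of the Poisson formula at once, we write $X\cdot g$ for either one of the two
right actions $X\mapsto Xg$ and $X\mapsto g^{-1}X$ of $G$ on $\RM_n$.

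\begin{lem}\label{lem:sum}
Let $\Phi$ be rapidly decreasing and let $\Omega\subset G(\BA)$ be compact. There is an $N$ such
that, for $t\in T$ and for either action,
\[
\text{\rm(a)}\ \sum_{\gamma\in\RM_n(k)}\sup_{\omega\in\Omega}|\Phi(\gamma\cdot t\omega)|\ll t_1^N,
\qquad
\text{\rm(b)}\ \sum_{\gamma\in G(k)}\sup_{\omega\in\Omega}|\Phi(\gamma t\omega)|\ll1.
\]
\end{lem}

\begin{proof}
The finite component of $t$ is trivial and $\Omega$ is compact. Hence only those $\gamma$ in a
lattice $L=\RM_n(\Fa)$ contribute, for a fractional ideal $\Fa$ independent of $t$, and each
summand is $\ll_m(1+\|\gamma\cdot t\|)^{-m}$ for every $m$. Fix $m>n^2[k:\BQ]$. By \eqref{size},
\[
\sum_{\gamma\in L}(1+\|\gamma\cdot t\|)^{-m}
\leq t_1^{nm}\sum_{\gamma\in L}(1+\|\gamma\|)^{-m}\ll t_1^{nm}.
\]
This is (a). If $\gamma\in L$ is invertible, its first column is a non-zero vector of $\Fa^n$, so
$\|\gamma t\|\gg t_1$. Using the exponent $m+nm$ in place of $m$ therefore gains a factor
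$t_1^{-nm}$, which gives (b).
\end{proof}

\begin{prp}[Absolute Convergence]\label{prp:AC}
A rapidly decreasing function $\Phi$ is integrable on every $H_x$. If
$|f(g)c(g)|\leq|\det g|^\sigma|\Phi(g)|$ on $G(\BA)$ for some real $\sigma$, then \eqref{fiber}
converges absolutely, and $\Theta(x,\phi_{f,c})$ converges absolutely and locally uniformly.
\end{prp}

\begin{proof}
For a compact set $C\subset G(\BA)$, put $\Phi^*(g)=\sup_{a\in C}|\Phi(ga)|$. The function
$g\mapsto\sum_{\gamma\in G(k)}\Phi^*(\gamma g)$ is left $G(k)$-invariant, and is bounded on
$T\Omega_0$ by Lemma \ref{lem:sum}(b) with $\Omega=\Omega_0C$. It is therefore bounded on $S$, and
\eqref{unfold} gives $\int_{H_1}\Phi^*(g)\ud g<\infty$. Since $H_{\det a}=H_1a$, the first
assertion follows. For $x\in\det C$ and $\alpha\in k^\times$ we have
\[
|\phi_{f,c}(\alpha x)|\leq|x|^{\frac n2}\int_{\det g=\alpha x}|f(g)c(g)|\ud_{\alpha x}g
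\leq|x|^{\frac n2+\sigma}\int_{\det g=\alpha}\Phi^*(g)\ud_\alpha g.
\]
The last integrals do not depend on $x$, and their sum over $\alpha$ is
$\int_{H_1}\Phi^*(g)\ud g$.
\end{proof}

\section{The Summation Formula}\label{sec-PSF}

\subsection{Singular matrices}\label{ssec-SM}

\begin{lem}\label{lem:sing}
Let $\beta\in\CB$ and let $\Phi$ be rapidly decreasing. For either action, the expression
\[
\int_{\Gamma\bs S}\beta(s)\sum_{\gamma\in\RM_n(k)}\Phi(\gamma\cdot s)\ud s
\]
converges absolutely, and the non-zero singular matrices $\gamma$ contribute $0$ to it.
\end{lem}

\begin{proof}
The function $|\beta(g)|\sum_\gamma|\Phi(\gamma\cdot g)|$ is left $G(k)$-invariant, and is bounded
on $T\Omega_0$ by \eqref{decay} and Lemma \ref{lem:sum}(a). So it is integrable on $\Gamma\bs S$,
and we may treat one $\Gamma$-orbit at a time. The orbit of $\gamma$, with stabilizer
$\Delta\subset\Gamma$, contributes $\int_{\Delta\bs S}\Phi(\gamma\cdot s)\beta(s)\ud s$.

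Suppose that $\gamma$ is singular and non-zero. Let $W\subset k^n$ be its kernel for the first
action, and its image for the second. Then $0\neq W\neq k^n$. Let $U$ be the group of matrices
acting trivially on $W$ and on $k^n/W$, which is the unipotent radical of the stabilizer of $W$.
In both cases $\gamma\cdot u=\gamma$ for all $u\in U(\BA)$. Also $\Delta$ preserves $W$, and so
normalizes $U$. Thus $R=\Delta U(\BA)$ is a group that fixes $\gamma$, and
$\Delta\bs R=U(k)\bs U(\BA)$. As $\Delta$ is discrete in $S$ and cocompact in $R$, the group $R$ is
closed and unimodular. Integration in stages and \eqref{cusp} give
\[
\int_{\Delta\bs S}\Phi(\gamma\cdot s)\beta(s)\ud s
=\int_{R\bs S}\Phi(\gamma\cdot s)\int_{U(k)\bs U(\BA)}\beta(us)\ud u\ud s=0.\qedhere
\]
\end{proof}

\subsection{The identity for a cusp form}\label{ssec-CF}
Fix $f\in\CS(\RM_n(\BA))$ and $x\in\BA^\times$, and put
\[
E(g):=|x|^{\frac n2}f(g)-|x|^{-\frac n2}\wh f(g^{-1})\qquad(g\in H_x).
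\]
Inversion carries $H_x$, with its measure, to $H_{x^{-1}}$. Hence Proposition \ref{prp:AC} shows
that $E\in L^1(H_x)$, and that for every bounded continuous function $c$,
\begin{equation}\label{defect}
\Theta(x,\phi_{f,c})-\Theta(x^{-1},\phi_{\wh f,c^\vee})=\int_{H_x}E(g)c(g)\ud g.
\end{equation}

\begin{prp}\label{prp:key}
Let $n\geq2$ and $\beta\in\CB$. Then for all $h\in G(\BA)$,
\[
D(h):=\int_{H_x}E(g)\beta(hg)\ud g=0.
\]
\end{prp}

\begin{proof}
Fix $a\in G(\BA)$ with $\det a=x$, and put $b=ha$. For $s\in S$, the Fourier transform of
$X\mapsto f(h^{-1}Xsb)$ is $Y\mapsto|x|^{-n}\wh f(b^{-1}s^{-1}Yh)$. By \eqref{classical},
\[
|x|^{\frac n2}\sum_{\gamma\in\RM_n(k)}f(h^{-1}\gamma sb)
-|x|^{-\frac n2}\sum_{\gamma\in\RM_n(k)}\wh f(b^{-1}s^{-1}\gamma h)=0.
\]
Multiply by $\beta(sb)$ and integrate over $\Gamma\bs S$. Lemma \ref{lem:sing}, applied to the right
translate of $\beta$ by $b$, removes the non-zero singular matrices from both sums. After replacing
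$\gamma$ by $\gamma^{-1}$ in the second sum and using \eqref{unfold}, we see that the invertible
matrices contribute
\[
\int_{\Gamma\bs S}\ \sum_{\gamma\in G(k)}E(h^{-1}\gamma sb)\beta(\gamma sb)\ud s
=\int_{H_{\det b}}E(h^{-1}g)\beta(g)\ud g=D(h).
\]
Only $\gamma=0$ remains, and so
\begin{equation}\label{zero}
D(h)=\Big(|x|^{-\frac n2}\wh f(0)-|x|^{\frac n2}f(0)\Big)\int_{\Gamma\bs S}\beta(sha)\ud s.
\end{equation}
In particular, $D$ is left $S$-invariant. Since $n\geq2$, there is a proper parabolic $k$-subgroup,
and its unipotent radical satisfies $U(\BA)\subset S$. As $E$ is integrable and $\beta$ is bounded,
Fubini's theorem and \eqref{cusp} give
\[
D(h)=\int_{U(k)\bs U(\BA)}D(uh)\ud u
=\int_{H_x}E(g)\int_{U(k)\bs U(\BA)}\beta(uhg)\ud u\ud g=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec-PT}
Let $(f,c)$ be a $\pi$-pair. Replacing $c$ by $|\det|^\sigma c$ multiplies every term on both sides
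of \eqref{PSF-pair} by $|x|^\sigma$, so we may assume that $\pi$ is unitary. Then
\[
c(g)=\int_{[G]}\beta(hg)\overline{v(h)}\ud h
\]
for two vectors $\beta,v$ in the Hilbert space of $\pi$, and $|c|\leq\|\beta\|_2\|v\|_2$.
Proposition \ref{prp:AC} gives the convergence of both series in \eqref{PSF-pair}.

Since $E$ is integrable, the right-hand side of \eqref{defect} is continuous in $\beta$ for the
$L^2$-norm. By Theorem \ref{thm:std}(2), it suffices to show that it vanishes for $\beta\in\CB$.
In that case $\beta$ is bounded, while $v$ is integrable because $[G]$ has finite volume.
By Fubini's theorem and Proposition \ref{prp:key},
\[
\int_{H_x}E(g)c(g)\ud g=\int_{[G]}D(h)\overline{v(h)}\ud h=0.
\]
This proves \eqref{PSF-pair}, and with it the theorem.\qed

\medskip
When $n=1$, the group $S$ is trivial and $\pi$ is an idele class character $\chi$. The derivation
of \eqref{zero} is still valid. With $\beta=c=\chi$ and $h=1$, it gives
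\begin{equation}\label{n=1}
\Theta(x,\phi_{f,\chi})-\Theta(x^{-1},\phi_{\wh f,\chi^{-1}})
=\chi(x)\Big(|x|^{-\frac12}\wh f(0)-|x|^{\frac12}f(0)\Big),
\end{equation}
first for unitary $\chi$, and then for all $\chi$ by twisting. This is Tate's formula.

\section{Two Consequences}\label{sec-C}

\subsection{Existence of the Fourier operator}\label{ssec-EFO}
In \cite[Proposition 3.9]{JL23}, the consistency of the definition \eqref{FO} is deduced from the
local functional equations and Mellin inversion. For cuspidal $\pi$ it follows from
\eqref{PSF-pair}, because one place suffices to isolate a single term of the theta series.

\begin{prp}\label{prp:FO}
Let $\pi$ be as in Theorem \ref{thm:main}, and let $(f_i,c_i)$ be finitely many $\pi$-pairs. If
$\phi=\sum_i\phi_{f_i,c_i}$ is zero, then so is $\eta=\sum_i\phi_{\wh{f_i},c_i^\vee}$.
\end{prp}

\begin{proof}
Choose a finite place $w$ at which every $f_i$ has component $\mathbf 1_{\RM_n(\Fo_w)}$ and every
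$c_i$ has as component the zonal spherical function $c_w$. Then $\phi=\phi^w\otimes\phi_w$ and
$\eta=\eta^w\otimes\eta_w$, where $\phi^w$ and $\eta^w$ are the corresponding sums of fiber
integrals away from $w$. Since $\phi_w(1)$ is the volume of $\SL_n(\Fo_w)$, we have $\phi^w=0$.

For $r\geq1$, replace the $w$-component of every $f_i$ by the function whose Fourier transform is
the characteristic function of $1+\RM_n(\Fp_w^r)$. This does not change $\phi^w$ or $\eta^w$, so
$\phi$ is still zero. As $c_w=1$ on $G(\Fo_w)$, the factor $\eta_w$ becomes a positive multiple of
the characteristic function of $1+\Fp_w^r$. For any idele $y$ away from $w$, formula
\eqref{PSF-pair} at $x^{-1}=(y,1)$ now gives
\[
\sum_{\alpha\in k^\times\cap(1+\Fp_w^r)}\eta^w(\alpha y)=0,
\]
with absolute convergence. As $r\to\infty$, the index sets decrease to $\{1\}$. Hence
$\eta^w(y)=0$.
\end{proof}

\subsection{Non-cuspidal representations}\label{ssec-NC}
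Section \ref{sec-AC} does not use automorphy, and it also yields the general convergence theorem
\cite[Theorem 5.4]{JL23}.

\begin{prp}\label{prp:gen}
Let $\pi$ be an irreducible admissible representation of $G(\BA)$. Suppose that, for some
$\kappa\geq0$ and almost all $\nu$, the Satake eigenvalues of $\pi_\nu$ have absolute value at most
$q_\nu^\kappa$, where $q_\nu$ is the order of the residue field. Then $\Theta(x,\phi)$ converges
absolutely and locally uniformly for all $\phi\in\CS_\pi(\BA^\times)$.
\end{prp}

\begin{proof}
Let $(f,c)$ be a $\pi$-pair. For almost all $\nu$, the integral formula for the zonal spherical
function (\cite{C79}) expresses $c_\nu(g)$ as an average of numbers
$\prod_j\chi_j(b_{jj})|b_{jj}|_\nu^{(n+1-2j)/2}$. Here $b\in G(\Fo_\nu)gG(\Fo_\nu)$ is upper
triangular, and the $\chi_j$ are unramified characters whose values at a uniformizer are the Satake
eigenvalues. If $f_\nu(g)\neq0$, then $g$ and $b$ are integral, and so
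$|c_\nu(g)|\leq|\det g|_\nu^{-A}$ for every $A\geq\kappa+\frac{n-1}2$.

At the finitely many other places, $|c_\nu(g)|$ is bounded by a polynomial in the absolute values
of the entries of $g$ and $g^{-1}$. This is the moderate growth of Casselman--Wallach
representations at Archimedean places; for finite places see \cite[Section I.4]{Wd03}. By Cramer's
rule, for large $A$ the function $|\det g|_\nu^A|c_\nu(g)|$ is polynomially bounded in the entries
of $g$ alone. Hence $|fc|\leq|\det|^{-A}\Phi$ with $\Phi$ rapidly decreasing, and Proposition
\ref{prp:AC} applies.
\end{proof}

\end{document}
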